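\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\qq{{\mathbb Q}}
\def\zz{{\mathbb Z}}
\def\qbar{\overline{\qq}}
\def\al{\alpha}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\Om{\Omega}
\def\stb{,\ldots ,}
\def\sumjn{\sum_{j=1}^n}

\begin{document}

\title{A short proof of the discrete Pompeiu theorem of Kiss and Laczkovich}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1\stb a_n$ be points of $\rr^k$ $(k\ge 2)$, and let $c_1\stb c_n$ be
complex weights with nonzero sum. Kiss and Laczkovich proved that only the
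zero function satisfies $\sum_j c_jf(\phi(a_j))=0$ for all rigid motions
$\phi$, and that this remains true on a countable subgroup of $\rr^k$
depending only on the points. Their argument rests on the
Evertse--Schlickewei--Schmidt theorem. We give a short proof of both
statements that needs no Diophantine approximation, only textbook algebra
and Dirichlet's unit theorem. It also shows that in the plane the
translations and the powers of a single rotation, depending on the weights,
are enough.
\end{abstract}

\section{Introduction and main results}

The classical Pompeiu problem is concerned with those compact sets for which
a continuous function is determined by its integrals over the congruent
copies of the set; see the survey \cite{Za}. In the discrete version the set
is finite, and weighted sums take the place of integrals. Let $G_k$ denote
the group of rigid motions (orientation preserving isometries) of $\rr^k$.

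\begin{defin}
Let $a_1\stb a_n\in\rr^k$, repetitions being allowed. The tuple
$(a_1\stb a_n)$ has the {\it weighted discrete Pompeiu property} if, for all
$c_1\stb c_n\in\cc$ with nonzero sum, the only function
$f\colon\rr^k\to\cc$ satisfying
\begin{equation}\label{e1}
\sumjn c_j f(\phi(a_j))=0
\end{equation}
for every $\phi\in G_k$ is $f\equiv 0$.
\end{defin}

Questions of this kind were first studied with all weights equal to $1$, and
for various groups of transformations. D.~Zeilberger \cite{Z} treated the
translations of $\zz^k$, and C.~De~Groote and M.~Duerinckx \cite{GD} the
direct similarities of the plane. For congruent copies, the square was
settled in \cite{KKS} and the parallelograms in \cite{KLV}. The latter paper
also proves the weighted property for collinear planar sets with
commensurable distances. The general problem was solved by G.~Kiss and
M.~Laczkovich.

\begin{theorem}[{\cite[Theorem 1.4]{KL}}]\label{t1}
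If $k\ge 2$, then every tuple $(a_1\stb a_n)$ of points of $\rr^k$ has the
weighted discrete Pompeiu property.
\end{theorem}

They obtained it in the following sharper form, which is the one we prove.

\begin{theorem}[{\cite[Theorem 1.5]{KL}}]\label{t2}
For every $k\ge 2$ and $a_1\stb a_n\in\rr^k$ one can find a countable
subgroup $E$ of $\rr^k$ for which the following holds. If
$c_1\stb c_n\in\cc$ have nonzero sum, and $f\colon E\to\cc$ satisfies
\eqref{e1} for all $\phi\in G_k$ that map $a_1\stb a_n$ into $E$, then
$f\equiv 0$.
\end{theorem}

To get Theorem \ref{t1}, fix $z\in\rr^k$ and apply Theorem \ref{t2} to the
function $x\mapsto f(x+z)$ $(x\in E)$. Its value at $0$ is $f(z)$, so
$f(z)=0$.

The proof in \cite{KL} is the only earlier one that we know of. Its central
step uses the uniform bound of J.-H.~Evertse, H.P.~Schlickewei and
W.M.~Schmidt \cite{ESS} for the number of solutions of unit equations, and
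thereby the quantitative Subspace Theorem. It also uses harmonic analysis on
countable Abelian groups \cite{LS}, and builds $E$ by an induction on the
dimension. Our proof needs neither \cite{ESS} nor \cite{LS}, and $E$ is
written down explicitly. Everything is deduced from the fact that an
exponential sum vanishing on a circle also vanishes at the center.

By an {\it exponential} on an Abelian group we mean a homomorphism into the
multiplicative group $\Om^*$ of a field $\Om$. We write $\qbar$ for the
additive group of complex algebraic numbers.

\begin{theorem}\label{t3}
Let $\Om$ be a field of characteristic zero, let $c_1\stb c_n\in\Om$, and let
$m_1\stb m_n\colon\qbar\to\Om^*$ be exponentials. If
\begin{equation}\label{e2}
\sumjn c_j m_j(u)=0
\end{equation}
for every $u\in\qbar$ with $|u|=1$, then $\sumjn c_j=0$.
\end{theorem}

Three ideas are borrowed from Kiss and Laczkovich: the passage to
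exponentials (used already in \cite{KLV}), the powers of a root of
$qX^2\pm X+q$ as test points \cite[Lemma 4.3]{KL}, and the absorption of
the coordinates fixed by a rotation into the weights \cite[Section 5]{KL}.
The new ingredient is Lemma \ref{l5}, which allows us to replace the counting
of solutions by taking the trace of a single equation. Descending from
radicals to the ground field is a familiar device in the theory of
exponential equations; see, e.g., \cite{La}.

\subsection*{The structure of the paper}
Section 2 recalls how Theorem \ref{t1} settles the finite Steinhaus problem.
Section 3 collects four standard algebraic facts, with proofs. Theorem
\ref{t3} is proved in Section 4, and Theorem \ref{t2} in Section 5.

\section{Application to the finite Steinhaus tiling problem}

S.~Jackson asked whether a subset of the plane can meet all congruent copies
of a finite set with more than one element in exactly one point (see
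\cite{GMW}). M.~Kolountzakis and M.~Papadimitrakis \cite{KP} excluded
measurable examples by studying trigonometric polynomials that vanish on a
circle. The full answer is the case $s=1$ of the following result of
\cite[Section 2]{KL}.

\begin{corollary}
Let $k\ge 2$, let $P\subset\rr^k$ have $n$ elements, and let $0<s<n$. Then no
set $S\subset\rr^k$ satisfies $|S\cap\phi(P)|=s$ for every $\phi\in G_k$.
\end{corollary}

\begin{proof}
Otherwise the nowhere zero function $\mathbf 1_S-s/n$ would have sum zero on
each $\phi(P)$, contrary to Theorem \ref{t1}.
\end{proof}

\section{Exponentials and finitely generated fields}

Since we do not insist on complex values, an exponential solution is supplied
by the usual maximal ideal argument alone (compare \cite{LS}).

\begin{lemma}\label{l1}
Let $G$ be an Abelian group, and let $f\colon G\to\cc$, $f\not\equiv 0$. Then
there are a field $\Om\supset\cc$ and an exponential $m\colon G\to\Om^*$ such
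that $\sum_j c_jm(b_j)=0$ whenever $c_1\stb c_n\in\cc$ and $b_1\stb b_n\in G$
satisfy $\sum_j c_jf(x+b_j)=0$ for all $x\in G$.
\end{lemma}

\begin{proof}
The translation operators $T_bg(x)=g(x+b)$ $(b\in G)$ span a commutative
$\cc$-algebra $\mathcal A$ with identity. The operators annihilating $f$ form
a proper ideal of $\mathcal A$. Choose a maximal ideal $M$ containing it, and
put $\Om=\mathcal A/M$ and $m(b)=T_b+M$.
\end{proof}

In the rest of this section and in the next one, $\Om$ is an algebraically
closed field of characteristic zero, and $\mu_N$ is the group of $N$th roots
of unity in $\Om$. Finitely generated fields are meant to be finitely
generated over $\qq$. Recall that their subfields are again finitely
generated.

The following lemma is a special case of M.~Kneser's theorem on the linear
independence of radicals \cite{Kn}.

\begin{lemma}\label{l2}
Let $q,t$ be positive integers, let $K\subset\Om$ be a field containing
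$\mu_{4q}$, and let $K'\subset\Om$ be a finite extension of $K$. If
$y\in K'\setminus K$ and $y^{q^t}\in K$, then
$\operatorname{Tr}_{K'/K}(y)=0$.
\end{lemma}

\begin{proof}
By Capelli's criterion \cite[VI, Theorem 9.1]{L}, a binomial $X^d-a$ is
irreducible over $K$ provided that $a$ is not a $p$th power in $K$ for any
prime $p\mid d$ and, if $4\mid d$, is not of the form $-4b^4$ with $b\in K$.
Here the second condition follows from the first, as $-1$ is a square in $K$.

Let $d$ be the order of $y$ modulo $K^*$; then $d>1$ and $d\mid q^t$. If
$y^d=b^p$ with $b\in K$ and a prime $p\mid d$, then
$y^{d/p}\in b\mu_p\subset K$, contrary to the choice of $d$. So $X^d-y^d$ is
the minimal polynomial of $y$ over $K$, and the trace of $y$ is zero.
\end{proof}

For number fields the next fact goes back to Th.~Skolem \cite{Sk}.

\begin{lemma}\label{l3}
If $K$ is a finitely generated field, then $K^*$ is the direct product of a
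finite group and a free Abelian group.
\end{lemma}

\begin{proof}
It suffices to find a subgroup $U\subset K^*$ of this form such that $K^*/U$
embeds in a free Abelian group, for then $K^*/U$ is free and
$K^*\cong U\times K^*/U$. We use induction on the transcendence degree $d$ of
$K$. If $d=0$, let $U$ be the unit group of the ring of integers of $K$. It
is finitely generated by Dirichlet's theorem, and $K^*/U$ embeds in the group
of fractional ideals. If $d>0$, let $F$ be the algebraic closure in $K$ of a
subfield of transcendence degree $d-1$. The induction hypothesis applies to
$U=F^*$. As $K$ is a function field of one variable with constant field $F$,
the quotient $K^*/U$ embeds in the group of divisors.
\end{proof}

Finally, we need a simple relative of H.B.~Mann's theorem on vanishing sums
of roots of unity \cite{M}.

\begin{lemma}\label{l4}
Let $n\ge 2$ and $c_1\stb c_n\in\Om$. There is an integer $q\ge 2$ such that,
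for every $I\subset\{1\stb n\}$ and all roots of unity $\zeta_j$ $(j\in I)$
of orders prime to $q$,
$$\sum_{j\in I}c_j\zeta_j=0\quad\text{implies}\quad\sum_{j\in I}c_j=0.$$
If $c_1\stb c_n$ are rational, then we can take $q=n!$.
\end{lemma}

\begin{proof}
Put $F=\qq(c_1\stb c_n)$. The field $F\cap\bigcup_N\qq(\mu_N)$ is finitely
generated, so it lies in some $\qq(\mu_w)$; if $F=\qq$, we take $w=1$. Let
$q=w\cdot n!$.

The given $\zeta_j$ belong to $\mu_N$ for some $N$ prime to $q$. Since
$F\cap\qq(\mu_N)\subset\qq(\mu_w)\cap\qq(\mu_N)=\qq$, the Galois group of
$F(\mu_N)/F$ is all of $(\zz/N\zz)^*$ (see \cite[VI, Theorem 1.12 and
\S 3]{L}). The numbers $1\stb n$ are prime to $N$, and thus conjugation gives
$\sum_{j\in I}c_j\zeta_j^r=0$ for $r=1\stb n$. The polynomial
$g(X)=\prod_{j\in I}(1-X/\zeta_j)$ has degree at most $n$ and constant term
$1$. Therefore $0=\sum_{j\in I}c_jg(\zeta_j)=\sum_{j\in I}c_j$.
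\end{proof}

\section{Proof of Theorem \ref{t3}}

\subsection*{The structure of the proof}
We use \eqref{e2} at one point only, a high power of a suitable quadratic
irrational $\al$. At this point the quotients $m_j/m_l$ are radicals over a
finitely generated field $K$. Those lying outside $K$ are removed by the
trace. Those lying in $K$ turn out to be roots of unity to which Lemma
\ref{l4} applies.

\medskip
For an integer $q\ge 2$ put $\al=(1+i\sqrt{4q^2-1})/(2q)$. Then $\al$ is a
nonreal algebraic number, $|\al|=1$, and $\al+\al^{-1}=1/q$; that is,
\begin{equation}\label{e3}
\al=q(1+\al^2).
\end{equation}
Let $R=\zz[\al]$ and $\La=\zz+\zz\al$. By \eqref{e3} we have $\al\in qR$ and
$q\al\La\subset\La$. Hence
\begin{equation}\label{e4}
\al^t\in q^tR\qquad\text{and}\qquad q^t\al^t\in\La\qquad(t=0,1,\ldots).
\end{equation}

\begin{lemma}\label{l5}
Let $K\subset\Om$ be a finitely generated field, and let
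$\chi\colon R\to\Om^*$ be an exponential with $\chi(\La)\subset K$. Then, for
every sufficiently large $t$, either $\chi(\al^t)\notin K$, or $\chi(\al^t)$
is a root of unity of order prime to $q$.
\end{lemma}

\begin{proof}
The set $H=\{x\in R\colon\chi(x)\in K\}$ is an additive group containing
$\La$. We may assume that $\al^t\in H$ for infinitely many $t$, since
otherwise there is nothing to prove.

First we show that $H=R$. Suppose $\al^t\in H$, and let $B$ be the subgroup
of $R/H$ generated by the classes of $1,\al\stb\al^t$. The first and the last
of these classes are zero. The others belong to $qB$, because
$\al^s=q(\al^{s-1}+\al^{s+1})$. Thus $B=qB=\ldots=q^tB$, while $q^tB=0$ by
\eqref{e4}. So $1,\al\stb\al^t\in H$. As $t$ can be arbitrarily large, $H=R$.

Next we show that every additive map $\la\colon R\to\zz$ is zero. Each
element of $R$ has a positive integer multiple in the lattice $\La$, so $\la$
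is the restriction of an $\rr$-linear form on $\cc$. Since $|\al|=1$, the
integers $\la(\al^t)$ are bounded. By \eqref{e4} we have
$q^t\mid\la(\al^t)$, and thus $\la(\al^t)=0$ for all large $t$. Two
consecutive powers of $\al$ span $\cc$ over $\rr$, whence $\la=0$.

Now $\chi$ maps $R$ into $K^*$, and all its coordinates in the free factor
given by Lemma \ref{l3} are zero. Therefore $\chi(R)$ is a finite group, say
of order $h$. By \eqref{e4}, $\chi(\al^t)$ is a $q^t$th power in this group.
Its order thus divides $h/\gcd(h,q^t)$, which is prime to $q$ for $t\ge h$.
\end{proof}

\subsection*{Conclusion of the proof of Theorem \ref{t3}}
We may assume that $n\ge 2$ and that $\Om$ is algebraically closed. Choose
$q$ for $c_1\stb c_n$ by Lemma \ref{l4}, and define $\al$ as above. Let $K$
be the field generated by $\mu_{4q}$ and by the elements $c_j$, $m_j(1)$,
$m_j(\al)$ $(j=1\stb n)$. Fix $t\ge 1$ so large that the conclusion of Lemma
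\ref{l5} holds for each of the $n^2$ exponentials $m_j/m_l$, and put
$y_j=m_j(\al^t)$. By \eqref{e2} we have $\sum_j c_jy_j=0$, and by \eqref{e4}
we have $y_j^{q^t}\in K$. In particular, $K'=K(y_1\stb y_n)$ is a finite
extension of $K$.

Partition the indices $j$ according to the cosets $y_jK^*$. Let $I$ be one of
the classes, and let $l\in I$. The quotient $y_j/y_l$ lies in $K$ if
$j\in I$, and has trace zero by Lemma \ref{l2} if $j\notin I$. Hence
$$0=\operatorname{Tr}_{K'/K}\Bigl(\sumjn c_j\frac{y_j}{y_l}\Bigr)
=[K':K]\sum_{j\in I}c_j\frac{y_j}{y_l}.$$
By the choice of $t$, the quotients in the last sum are roots of unity of
orders prime to $q$. So Lemma \ref{l4} gives $\sum_{j\in I}c_j=0$. Adding
these equations over all classes, we obtain $\sumjn c_j=0$. \hfill$\square$

\begin{remark}
The argument works if \eqref{e2} is known only for $u=\al^t$ $(t\in T)$,
where $T$ is any infinite set of positive integers. Let
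$a_1\stb a_n\in\cc$ $(n\ge 2)$, and let $c_1\stb c_n\in\cc$ have nonzero sum.
Using Lemma \ref{l1} and $m_j(u)=m(ua_j)$, we find that a function
$f\colon\cc\to\cc$ with
$$\sumjn c_jf(x+\al^ta_j)=0\qquad(x\in\cc,\ t\in T)$$
must be zero. The rotation $\al$ does not depend on the points. For rational
weights we can take the rotation through the angle
$\arccos\bigl(1/(2\cdot n!)\bigr)$.
\end{remark}

\section{Proof of Theorem \ref{t2}}

\subsection*{The idea of the proof}
Under the rotations of a coordinate plane, each point of a tuple runs over a
circle. Theorem \ref{t3} allows us to replace the points by the centers of
these circles. After a few such steps all the points are at the origin.

\medskip
Let $L$ be the subfield of $\rr$ generated by the real algebraic numbers and
the coordinates of $a_1\stb a_n$. We show that the countable group $E=L^k$
has the required property. Let $\Ga$ be the group of orthogonal $k\times k$
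matrices over $L$ with determinant $1$.

Suppose that $c_1\stb c_n$ and $f$ are as in the theorem, but
$f\not\equiv 0$. Then $\sum_j c_jf(x+Aa_j)=0$ for all $x\in E$ and
$A\in\Ga$. Let $m\colon E\to\Om^*$ be the exponential given by Lemma
\ref{l1}. Call a tuple $(b_1\stb b_n)\in E^n$ {\it null} if
$$\sumjn c_jm(Ab_j)=0\qquad(A\in\Ga).$$
By the choice of $m$, the tuple $(a_1\stb a_n)$ is null.

We claim that a null tuple remains null if the same two coordinates of all
its points are replaced by zero. Regard these two coordinates as one complex
number, so that $E=(L+iL)\times L^{k-2}$, and write $b_j=(z_j,w_j)$. Note
that the field $L+iL$ contains $\qbar$. If $u\in\qbar$ and $|u|=1$, then the
map $(z,w)\mapsto(uz,w)$ belongs to $\Ga$. Therefore, for a fixed $A\in\Ga$
and for every such $u$,
$$0=\sumjn c_j\,m\bigl(A(uz_j,w_j)\bigr)
=\sumjn c_j\,m\bigl(A(0,w_j)\bigr)\cdot m\bigl(A(uz_j,0)\bigr).$$
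We apply Theorem \ref{t3} with the coefficients $c_jm(A(0,w_j))$ and the
exponentials $u\mapsto m(A(uz_j,0))$ $(u\in\qbar)$. It gives
$\sum_j c_jm(A(0,w_j))=0$, and the claim follows.

Using the claim successively for the pairs of coordinates
$(1,2),(2,3)\stb(k-1,k)$, we find that $(0\stb 0)$ is null. Since $m(0)=1$,
this means that $\sumjn c_j=0$, a contradiction. \hfill$\square$

\end{document}
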